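# Planning with Multiple Biases Is Hard Even When Costs Are Noisy

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent that is aware of both its present bias and its sunk-cost bias must work out how today's effort will change the choices of its future selves. Kleinberg, Oren and Raghavan showed that this planning problem is NP-hard but solvable in pseudo-polynomial time. For a broad class of problems, hardness of this weak kind disappears when the input is randomly perturbed. This suggests that sophistication about two biases is difficult only when costs have been tuned with great precision.

We show that the opposite is true. For every fixed strength of the two biases, predicting whether the agent starts a task is NP-hard under randomized reductions, even when the costs come from a fixed finite set and every cost is then perturbed by independent noise of constant size. Before the perturbation our instances are solvable in polynomial time, so it is the noise that makes them hard. We also give negative answers, under standard assumptions, to the two complexity questions left open for this model. The proof builds a task graph in which the agent's future selves measure the noise and assemble it into exponentially fine periodic patterns.

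## 1 Introduction

Behavioral economics distinguishes people who are *naive* about their biases from people who are *sophisticated* and plan around them (O'Donoghue and Rabin 1999). Sophistication is usually treated as a matter of self-knowledge. But it is also a computational task: a person who knows their biases perfectly must still deduce what those biases will lead them to do.

The task graphs of Kleinberg and Oren (2014) let us ask how difficult this deduction is. Much of the later work on this model concerns a designer who wants to guide a present-biased agent (Tang et al. 2017; Albers and Kraft 2016; Belova et al. 2026). The agent's own problem is easy as long as it has one bias, since a sophisticated present-biased agent can find its plan in linear time (Kleinberg, Oren and Raghavan 2016).

**Two Biases.** Kleinberg, Oren and Raghavan (2017), whom we cite as KOR, added sunk-cost bias to the model. They proved that planning becomes NP-hard for an agent that is sophisticated about both biases. They asked whether the problem belongs to NP, and whether it becomes easy when the reward is so large that the agent is sure to finish.

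Their reduction is from Subset Sum, and it uses exponentially large costs that are specified exactly. They also gave a pseudo-polynomial algorithm. Together these results leave a basic issue unsettled. Is the interaction of the two biases hard to reason about for typical costs, or only for costs that an adversary has chosen digit by digit?

**Noisy Costs.** Smoothed analysis (Spielman and Teng 2004) makes the question precise: an adversary chooses the instance, and its numbers are then perturbed at random. There is good reason to expect an efficient algorithm. Beier and Vöcking (2006) proved that a binary optimization problem with a pseudo-polynomial algorithm has polynomial smoothed complexity; see also Röglin and Teng (2009) and Bläser and Manthey (2012). Deterministic mean-payoff games, which have pseudo-polynomial algorithms but lie outside that framework, were recently shown to behave the same way (Loff and Skomra 2024, 2026; Asadi, Chatterjee and Luo 2026).

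Smoothed hardness is known for Nash equilibria (Chen, Deng and Teng 2009; Boodaghians et al. 2020). There, instances with short numbers are already hard, and their hardness survives the noise. That route is closed to us, because planning instances with short numbers are easy. We show that the noise can supply the missing precision itself.

### 1.1 Planning with Noisy Costs: The Model

A *task graph* is a directed acyclic graph with non-negative edge costs $c(u,v)$, a start $s$, and a target $t$ holding a reward $R$. We write $C_o$ for the cost of a cheapest $s$-$t$ path. The agent has a present-bias parameter $b>1$ and a sunk-cost parameter $\lambda>0$.

Following KOR, we describe a *doubly sophisticated* agent by the cost $C(u,x)$ that it will go on to pay from node $u$ after sinking a cost of $x$. We have $C(t,x)=0$. At any other node, the *perceived cost* of the edge $(u,v)$ is

$$b\cdot c(u,v)+C\big(v,\;x+c(u,v)\big).$$

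If all perceived costs exceed $R+\lambda x$, the agent abandons and $C(u,x)=\infty$. Otherwise it takes an edge $(u,v)$ of least perceived cost, and $C(u,x)=c(u,v)+C(v,x+c(u,v))$. Ties may be broken in any way. The agent *traverses* the graph if $C(s,0)<\infty$.

In a *$\sigma$-perturbation*, each edge has a *nominal* cost, to which we add an independent uniform number from $[0,\sigma]$. The agent sees the perturbed costs before it plans. An algorithm that tries to predict the agent is given the nominal costs and may read as many digits of the perturbed costs as it has time for.

Throughout, we fix rational constants

$$b>1,\qquad \lambda>0,\qquad 0<\sigma\le \frac{1}{100(b+\lambda)} .$$

### 1.2 Two Examples

**Present Bias Negates.** Suppose $b=2$. You can finish a report today at a cost of $2.5$, which feels like $5$. Or you can spend $1$ on preparation and leave the rest for tomorrow. If tomorrow's self would then finish at a cost of $2.5$, preparing feels like $4.5$, so you prepare. If tomorrow's self would drag the job out to a cost of $3.5$ or more, preparing feels like at least $5.5$, so you finish. Thus you finish today exactly when you would not finish tomorrow.

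**Sunk Cost Shifts.** In KOR's health club example, the last step costs $10$, the reward is $19$, $b=2$ and $\lambda=1/2$. The agent takes this step exactly when its sunk cost lies in $[2,\infty)$. Seen from one edge earlier, across an edge of cost $d$, the same condition reads $x\in[2-d,\infty)$.

A node therefore describes a set of sunk costs. Present bias applies Boolean operations to these sets, and each edge translates them. Small noise does not disturb the Boolean operations, but it makes every translation random.

### 1.3 Overview of Results

**Theorem 1.** *There are a finite set of nominal costs, a constant reward $R$, and a randomized polynomial-time algorithm with the following property. Given a 3-CNF formula $\psi$ of size $n$, it outputs a task graph with nominal costs from this set. With probability at least $1-2^{-n}$, over the algorithm's coins and the noise, the doubly sophisticated agent traverses the $\sigma$-perturbed graph if and only if $\psi$ is satisfiable.*

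*Consequently, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm predicts whether the agent traverses the perturbed graph with probability $1/2+1/\mathrm{poly}$ on every nominal instance.*

The nominal instance is solved in polynomial time by KOR's algorithm. The perturbed instance is solved in polynomial time if either bias is removed. So the hardness needs both biases and the noise.

When $R\ge bC_o$, KOR show that the agent always finishes, at a cost between $C_o$ and $bC_o$. No better estimate can be computed efficiently.

**Theorem 2.** *For every fixed $\rho<b$ there are a constant $c_0$ and a reduction of the same kind in which $R>bC_o$ always holds. With probability at least $1-2^{-n}$, the agent pays at most $c_0$ if $\psi$ is unsatisfiable, and more than $\rho c_0$ if $\psi$ is satisfiable.*

Answers to KOR's two questions follow.

**Corollary 3.** *For worst-case instances with costs written in binary, deciding whether the agent traverses the graph is not in NP unless the polynomial hierarchy collapses. Finding the agent's path when $R>bC_o$ is NP-hard under randomized reductions.*

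The method also applies outside behavioral planning. In a *threshold game*, two players alternately move a token along the edges of an acyclic graph with one sink. The player who moves into the sink wins if the path has total length at least $T$, and loses otherwise. Backward induction solves the game in pseudo-polynomial time.

**Theorem 4.** *Given a graph and a threshold $T$, draw all edge lengths independently and uniformly from $[0,1]$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm that sees the lengths names the winner with probability $1/2+1/\mathrm{poly}$ for every graph and threshold.*

Thus the Beier–Vöcking theorem does not extend to two-player games. We know of no earlier natural problem that has a pseudo-polynomial algorithm and is NP-hard under smoothing.

**Plan of the Proof.** Section 2 shows that task graphs simulate circuits whose wires have random delays. Section 3 shows that such a circuit can run an adaptive program, which tries a random translation, measures the result, and keeps or discards it. Section 4 is the core: the program uses one periodic pattern as a ruler to select the translations that build a pattern four times finer, with no growth in relative error. Section 5 encodes a formula with $n$ such patterns.

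By padding, we assume that $n$ is large and even, and that $\psi$ has $n$ variables and at most $n$ clauses of three literals each.

## 2 Task Graphs as Circuits

A *delay circuit* is an acyclic network with one *source*, some *gates*, and a designated output gate. Each gate has one or more wires leading to its inputs. Each wire $e$ has a delay $D_e$, drawn independently and uniformly from an interval specified for that wire. Delays may be negative. The source holds a set $[\theta,\infty)$, and a gate $v$ holds

$$S_v=\{x\in\mathbb R:\ x+D_e\notin S_u\text{ for every wire $e$ from $v$ to an input $u$}\}.$$

So each gate is a NOR of translated inputs. We build gates, the source and wires in turn. Put

$$h=\frac{b+1/2}{b-1},\qquad\text{so that}\qquad bh=h+b+\tfrac12,\qquad (b-1)(h-1)=\tfrac32 ,$$

and let $R\ge b(h+1)$ be any rational constant. We say that a node $v$ *carries* a set $S$ if, for all $x\ge0$,

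$$x\in S\ \Rightarrow\ h\le C(v,x)\le h+\tfrac18,\qquad\quad x\notin S\ \Rightarrow\ C(v,x)\ge h+1 .$$

**Claim 5 (gates).** *Suppose $v$ has an edge of nominal cost $h$ to $t$, and edges of nominal cost $1$ to nodes $u_i$ carrying sets $S_i$. Then $v$ carries $\{x: x+c(v,u_i)\notin S_i\text{ for all }i\}$.*

*Proof.* The edge to $t$ has perceived cost in $[bh,bh+0.01]$, so the agent does not abandon at $v$. If $x+c(v,u_i)\in S_i$, the edge to $u_i$ has perceived cost at most $b+0.01+h+\frac18<bh$. Otherwise it has perceived cost at least $b+h+1>bh+0.01$. If some edge is of the first kind, the agent takes such an edge and pays at least $1+h$. If not, it goes to $t$ and pays between $h$ and $h+\sigma$. ∎

We call a gate with one input an *inverter*. The source needs a large threshold, although all costs are bounded. We obtain it from the alternating behavior of a sophisticated procrastinator (O'Donoghue and Rabin 1999), whose non-monotone dependence on the reward is of the kind studied by Kleinberg, Oren and Raghavan (2016).

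**Claim 6 (source).** *For $T\ge n^2$ there is a graph of size $O(T)$, with nominal costs from a fixed finite set, in which some node carries $[\theta,\infty)$ with probability $1-o(1)$. Here $\theta$ is a function of the noise in this graph, and $\mathbb E|\theta-T|=O(\sqrt T)$.*

*Proof.* Let $N$ be odd. Build a path through $z_N,\dots,z_1,z_0=t$, in which each step from $z_i$ to $z_{i-1}$ consists of $\lceil b\rceil$ edges of nominal cost $1/\lceil b\rceil$. Add a path $y_1\to\dots\to y_N$ with nominal costs $0$, and *exits* $y_i\to z_i$ of nominal cost $h-1$.

Let $E_i$ be the cost of exiting at $y_i$ and continuing to $t$, and let $P_i=E_i+(b-1)c(y_i,z_i)$. The bound on $\sigma$ gives

$$E_1\in[h,h+0.03],\qquad E_{i+1}-E_i\in[0.99,1.03],\qquad P_i-E_i\in[1.5,1.51].$$

After exiting at $y_i$, the agent never perceives a cost above $E_i+1.01$. So this exit is usable, with perceived cost $P_i$, exactly when $P_i$ is at most the perceived reward at $y_i$. In terms of the sunk cost $x$ at $y_1$, the condition is

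$$x\ge\theta_i:=(P_i-R)/\lambda-X_i,$$

where $X_i$ is the cost from $y_1$ to $y_i$. We have $\theta_1<0$ and $\lambda(\theta_{i+1}-\theta_i)\in[0.97,1.04]$.

Given $x\ge 0$, let $j$ be the last usable exit. The agent abandons beyond $y_j$ and exits at $y_j$. Consider $i<j$. If the agent exits at $y_{i+1}$, then moving on from $y_i$ has perceived cost at most $E_i+1.04<P_i$, so it moves on. If it does not exit at $y_{i+1}$, then moving on has perceived cost at least $E_{i+2}>P_i$, so it exits. Hence $C(y_1,x)=E_1$ for odd $j$, and $C(y_1,x)=E_2\ge h+1$ for even $j$. Thus $y_1$ carries the complement of

$$F=\bigcup_{i\text{ even}}[\theta_i,\theta_{i+1}).$$

It remains to fill the gaps in $F$. Attach two inverters to the current node, and a gate reading both. This replaces $F$ by $(F-D)\cup(F-D')$, where $D$ and $D'$ are the costs of the two routes. Do this $n$ times in series, and let $D^+$ and $D^-$ be the sums of the larger and of the smaller route costs. Since $|D-D'|\le2\sigma<0.97/\lambda$, each interval of $F$ grows into the full interval $[\theta_i-D^+,\theta_{i+1}-D^-)$.

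By the law of large numbers, $D^+-D^->2/\lambda$ with probability $1-o(1)$. The intervals then merge into one, which starts below $0$ and ends at $\theta=\theta_N-D^-$. Up to an additive constant, $\theta$ is a sum of $O(N+n)$ independent bounded terms. Its mean is $aN+O(n)$, where $a=(1+\lceil b\rceil\sigma/2)/\lambda-\sigma/2>0$. Take $N$ to be the odd integer nearest to $T/a$. ∎

A wire will be a chain with an even number of inverters, and so an odd number $\ell$ of edges. Choosing $\ell$ at random makes its delay almost exactly uniform. We prove the next claim in Appendix A.

**Claim 7 (wires).** *Let edge costs be independent and uniform on a fixed interval with mean $\mu>0$. Suppose $p\ge1$ and $q-p\ge\Lambda^{-1/4}$. Draw $V$ uniformly from $[\Lambda p,\Lambda q]$ and let $\ell$ be the odd integer nearest to $V/\mu$. Then the total cost of $\ell$ edges is within total variation distance $O(\sqrt q\,\Lambda^{-1/8})$ of the uniform distribution on $[\Lambda p,\Lambda q]$.*

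**Proposition 8.** *Consider a delay circuit of size $\mathrm{poly}(n)$ whose delay intervals have endpoints of polynomial magnitude and lengths at least $\eta_0\ge1/\mathrm{poly}(n)$. In randomized polynomial time we can construct a task graph, a node $v$ and a scale $\Lambda\ge n^2$ with the following property. The perturbed graph can be coupled with the circuit so that, with probability $1-o(1)$, the node $v$ carries $\Lambda\cdot S_{\mathrm{output}}$ and $|\theta|\le\eta_0$. The threshold $\theta$ is independent of the delays.*

*Proof.* Number the source $0$ and the gates $1,\dots,m$, with inputs preceding the gates that read them and the output last. Suppose all delays have magnitude at most $B-1$. Add $B(i-j)$ to the delay of each wire from $i$ to $j$, and add $Bm$ to $\theta$. This translates $S_i$ by $B(m-i)$. The output is unchanged, and all delays are now at least $1$.

Scale everything by $\Lambda$. Implement gates by Claim 5, the source by Claim 6 with $T=\Lambda Bm$, and wires by Claim 7. Different parts use different edges, so they are independent. If $\Lambda$ is a large enough polynomial, the total variation errors sum to $o(1)$, and $\sqrt T=o(\eta_0\Lambda)$. ∎

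## 3 Circuits That Measure Their Own Noise

We cannot choose the delays precisely, so we let the circuit choose among them. It is easiest to describe this through a small programming language.

A *set program* is a randomized polynomial-time algorithm that issues at most $Q$ instructions, where $n\le Q\le\mathrm{poly}(n)$, and then accepts or rejects. Each instruction creates a subset of $\mathbb R$. There are two kinds.

1. Given $p<q$, create the interval $[p+\alpha,\,q+\beta)$.
2. Given earlier sets $A,B$, an operation $\circ\in\{\cup,\cap\}$, and $p\le q$, create $(A+\alpha)\circ(B+\beta+U)$. Here $U$ is a fresh uniform number from $[p,q]$.

The numbers $p,q$ are multiples of $1/Q$ in $[-Q,Q]$. The program does not see $\alpha$, $\beta$ or $U$. It learns only the length (Lebesgue measure) of each new set, to within a tolerance $\eta=1/\mathrm{poly}(n)$, where $\eta\le1/(10Q)$.

The errors $\alpha,\beta\in[-\eta,\eta]$ come from a table that is fixed before the run and is indexed by the step number and the instruction. Errors in the reported lengths may depend on anything that has happened so far. A program has to work for all such errors.

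**Proposition 9.** *Suppose a set program gives the right answer with probability $1-o(1)$. In randomized polynomial time we can construct a delay circuit and a number $\eta_0$, as in Proposition 8, with the following property. For each $|\theta|\le\eta_0$, with probability $1-o(1)$, the output set contains $[0,1]$ if the right answer is to accept, and is disjoint from $[0,1]$ otherwise.*

Every set the program can create lies in $[-Y,Y]$, where $Y=2Q^2$, and is a union of at most $2^Q$ intervals. Unless we say otherwise, wires are *short*, with delays uniform on $[0,\eta_0]$. We take $\eta_0=\eta/(1+\text{number of wires})$; the number of wires will not depend on $\eta_0$. We condition on $\theta$ and on all short delays.

From NOR gates and the source we get unions, intersections, complements and intervals, with a constant number of gates each. We also get the constants $\mathbb R$ and $\emptyset$, from two overlapping half-lines. The main step is to turn a length into a bit that is the same at every relevant $x$.

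**Claim 10.** *Let a gate hold a set $A$ as above, and let $0\le y\le3Y$. There is a random circuit of polynomial size, not depending on $A$, with the following property. If $|A|$ differs from $y$ by at least $\eta/Q^2$, then with probability $1-2^{-\Omega(Q)}$ the output equals the truth value of "$|A|>y$" throughout $I=[-Y-3,Y+3]$.*

*Proof.* We use the amplification of Valiant (1984). Take a complete binary tree of NOR gates, of even depth. If its leaves are independently true with probability $p$, two levels change this probability to $g(p)=p^2(2-p)^2$. The only fixed point of $g$ in $(0,1)$ is $p^*=(3-\sqrt5)/2$, and $g'(p^*)>1$. Also $g(p)\le4p^2$ and $1-g(1-p)\le2p^2$. So a tree of depth $O(\log Q)$ sends any $p$ at inverse-polynomial distance from $p^*$ to within $4^{-Q}$ of $0$ or $1$, according to the side of $p^*$ on which it lies.

Choose the leaves independently. With probability $1/4$, a leaf is a wire to $A$ whose delay is uniform on $[-3Y,3Y]$. With probability $p^*-y/(24Y)$ it is the constant true. Otherwise it is the constant false. At every fixed $x\in I$ the leaves are independent, and each is true with probability

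$$p^*+\frac{|A|-y}{24Y}\in\left[\tfrac14,\tfrac34\right].$$

Hence the output at $x$ is wrong with probability at most $4^{-Q}$.

As $x$ varies, the output can change only where some leaf reads an endpoint of $A$. Fix a leaf and an endpoint, and condition on that leaf's wire, which determines the point $x$. If $x\in I$, the other leaves still have the distribution above, both at $x$ and immediately to its right. Fixing the value of one leaf multiplies the error probability by at most $4$. A union bound over these $\mathrm{poly}(Q)2^Q$ points and the left end of $I$ proves the claim. ∎

*Proof of Proposition 9.* The circuit has one gate for each step of the program, which will hold the set created at that step.

To measure this set $A$, we apply Claim 10 at the thresholds $(i+r)\eta$ for $0\le i\le 2Y/\eta$. The offset $r$ is a random multiple of $1/Q^2$ in $[0,1)$, chosen separately for each step, as in the random rounding of Saks and Zhou (1999). The reported length is $\eta$ times the number of thresholds below $|A|$, which is within $\eta$ of $|A|$.

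These bits feed an ordinary Boolean circuit that simulates the program, with the program's coins wired in. It computes the final answer. For each step and each of the polynomially many possible instructions, it also computes a *selector* bit saying whether that instruction is issued. Its wires are short, so its bits are correct on $[-Y-2,Y+2]$ whenever its inputs are correct on $I$.

At each step we build the result of every possible instruction, each with its own wires. The variable $U$ comes from a wire with delay uniform on $[-q,-p]$. A translation by a constant comes from a short wire whose delay is offset by that constant. We intersect each result with its selector, take the union, and intersect with $[-Y-1,Y+1]$. If the selectors are correct, this gives exactly the set prescribed by the issued instruction. Its errors $\alpha,\beta$ are determined by $\theta$ and the short delays and have magnitude at most $\eta$, so they form a fixed table.

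Now consider the run of the program in which all comparisons with thresholds are made exactly. This is a legal run, because the wire that supplies $U$ at each step is independent of the past. The set created at a step is independent of that step's offset and trees. It therefore satisfies the hypothesis of Claim 10 at all thresholds, except with probability $O(1/Q^2)$. By induction and a union bound over the steps, the circuit reproduces this run with probability $1-o(1)$. ∎

## 4 Building Fine Patterns from Coarse Noise

A set program controls positions only to inverse-polynomial precision. We now show that it can nevertheless build periodic sets with exponentially small periods. Fix

$$\delta=10^{-3},\qquad \tau=n^{-3},\qquad L=40n,\qquad H=n^2,$$

and write $\|z\|$ for the distance from $z$ to the nearest integer.

A *comb* of frequency $f$ and phase $\varphi$ is a set that agrees on $[-L,L]$ with a union of intervals indexed by $j\in\mathbb Z$, called *teeth*. The endpoints of tooth $j$ are within $\delta/f$ of $(\varphi+j)/f$ and $(\varphi+j+\frac12)/f$. A *seed* of frequency $f$ is a single interval whose length is within $\delta/f$ of $1/(2f)$.

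**Two Conventions.** The number of instructions we use does not depend on $\eta$, so we may set $\eta=\tau^3/(10Q)$. Over the whole run, the errors $\alpha,\beta$ then move any part of a set by at most $\tau^3/10$. We call this *drift* and usually omit it from the notation. Drift is harmless when it translates a whole set or moves the end of a long interval. It is far larger than the period of a fine comb, so we account for it whenever relative phases matter.

When we repeat an attempt until it is accepted, each attempt will have at least inverse-polynomial probability of acceptance. Cutting the loop off after polynomially many attempts adds only an exponentially small probability of failure.

### 4.1 A Comb Is a Better Ruler Than Its Teeth

The teeth of a comb are accurate only to a constant fraction of a period. Even so, comparing a comb with a nearby translate of itself measures the translation much more accurately, because the errors cancel to first order. Let $w(x)=\max(0,1-|x|)$, and define

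$$Z(d)=\frac12\int w(x)\,\big|\mathbf 1_A(x)-\mathbf 1_A(x-d)\big|\,dx .$$

**Claim 11.** *Let $A$ be a comb of frequency $f\ge\tau^{-2}$. There is a number $\kappa\in[-1,1]$ such that, for all $|d|\le2\tau$:*

*(a) $\big|Z(d)-\|fd\|\big|\le5\delta$;*

*(b) if $\frac18\le\|fd\|\le\frac38$, then $\big|Z(d)-\|(f+\kappa)d\|\big|\le6\tau^2$.*

*Proof.* Suppose $g$ has period $1/f$ and takes values in $[0,1]$. Since $\int w=1$ and $\int|w'|=2$, integration by parts shows that $\int wg$ is within $2/f$ of the mean of $g$.

Call $fx-\varphi \bmod 1$ the *position* of $x$. Let $A^*$ be the set of points with position in $[0,\frac12]$, and define $Z^*$ from $A^*$ as we defined $Z$ from $A$. Then $Z^*(d)$ is within $2/f$ of $\|fd\|$.

On $[-2,2]$ write $\mathbf 1_A-\mathbf 1_{A^*}=E_0+E_1$. Here $E_0$ is supported on positions within $\delta$ of $0$, and $E_1$ on positions within $\delta$ of $\frac12$. These positions have total density $4\delta$. So $|Z(d)-Z^*(d)|\le4\delta+2/f$, which gives (a).

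For (b), first suppose $fd\equiv r\pmod 1$ with $r\in[\frac18,\frac38]$. Replacing $A^*$ by $A$ changes $|\mathbf 1_{A^*}(x)-\mathbf 1_{A^*}(x-d)|$ only in the following four disjoint cases.

| Point near the end of a tooth | The other point | Change |
|---|---|---|
| $x$ has position near $0$ | $x-d\notin A$ | $+E_0(x)$ |
| $x$ has position near $\frac12$ | $x-d\in A$ | $-E_1(x)$ |
| $x-d$ has position near $0$ | $x\in A$ | $-E_0(x-d)$ |
| $x-d$ has position near $\frac12$ | $x\notin A$ | $+E_1(x-d)$ |

With $E=E_0-E_1$, the total change is $E(x)-E(x-d)$. If instead $r\in[-\frac38,-\frac18]$, all four signs are reversed. In both cases,

$$Z(d)-Z^*(d)=\frac{\operatorname{sign}(r)}2\int\big(w(x)-w(x+d)\big)E(x)\,dx .$$

Set $\kappa=-\frac12\int w'E$. Since $|E|\le1$, we have $|\kappa|\le1$. The function $w'$ has total variation $4$, so

$$\int|w(x+d)-w(x)-d\,w'(x)|\,dx\le2d^2 .$$

Therefore $Z(d)$ is within $d^2+2/f\le6\tau^2$ of $\operatorname{sign}(r)(r+\kappa d)$. This last quantity equals $\|(f+\kappa)d\|$, because $|\kappa d|<\frac18$. ∎

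All the irregularities of $A$ have been absorbed into a single change of frequency. We define

$$f'=4(f+\kappa)\in[3f,5f].$$

The program never learns $f'$, but it can recognize translations that are close to odd multiples of $1/f'$.

### 4.2 Selecting Translations

A random translation can be used only once, so we cannot first test it and then apply it. Instead, we place the ruler and the set under construction in different parts of one set, and translate both together.

**Claim 12.** *Suppose the program has a comb $A$ as in Claim 11 and a set $B\subseteq[-H/3,H/3]$. Let $I$ be one of $[-\tau,\tau]$, $[\tau/8,\tau/4]$ and $[-\tau/4,-\tau/8]$. The program can create $B\cup(B+d)$, up to a common drift, where $d$ is within $2\tau^3$ of $I$ and $f'd$ is within $60\tau^2$ of an odd integer $k$. If $I=[-\tau,\tau]$, then conditional on the past, each odd $k$ with $|k|\le\tau f'-1$ has probability $\Omega(1/(\tau f'))$.*

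We call this operation a *doubling step* with *index* $k$.

*Proof.* Create $X=B\cup\big((A\cap[-3,3])+H\big)$. In each attempt, choose $d_0$ uniformly among the multiples of $\tau^3$ in $I$. Take the union of $X$ with itself, with $U$ uniform on $[d_0-\tau^3,d_0+\tau^3]$. Up to a common drift, the result is

$$X'=X\cup(X+d),\qquad d=U+\beta-\alpha .$$

Since $|\beta-\alpha|\le\tau^3/2$, the ranges of $d$ for the different values of $d_0$ cover $I$, and no point lies in more than four of them. So the density of $d$ is $\Omega(1/\tau)$ on $I$ and $O(1/\tau)$ everywhere.

The program now estimates $Z(d)$. Writing $w(S)=\int_Sw$, we have

$$Z(d)=w\big(A\cup(A+d)\big)-\tfrac12w(A)-\tfrac12w(A+d),\qquad w(S)=\int_0^1\big|S\cap[-u,u]\big|\,du .$$

Translating $S$ by $\epsilon$ changes $w(S)$ by at most $2|\epsilon|$. So we may read the first term from the part of $X'$ near $H$, and replace $d$ by $d_0$ in the third term, at a total error of $O(\tau^3)$. The program evaluates each term by a Riemann sum of step $\tau^3$, intersecting with intervals and reading the lengths. This gives an estimate within $\tau^2$ of $Z(d)$. The attempt is accepted if the estimate is within $8\tau^2$ of $\frac14$.

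If the attempt is accepted, then $|Z(d)-\frac14|\le9\tau^2$. Claim 11(a) shows that part (b) applies, so $\|(f+\kappa)d\|$ is within $15\tau^2$ of $\frac14$. That is, $f'd$ is within $60\tau^2$ of an odd integer. Conversely, if $f'd$ is within $4\tau^2$ of an odd integer, then (b) applies and the attempt is accepted.

Thus each attempt is accepted with probability $\Theta(\tau^2)$. For $I=[-\tau,\tau]$, it is accepted with any given index in the stated range with probability $\Omega(\tau/f')$. These bounds hold regardless of the past, and their ratio gives the bound for the first accepted attempt. The program outputs $X'\cap[-H/2,H/2]$. ∎

We need to know that a few random doublings fill an exponentially long range. This is the random subset-sum phenomenon of Erdős and Rényi (1965) and Lueker (1998). We prove the form we need by tracking the covered fraction, as in da Cunha et al. (2023).

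**Claim 13.** *Work in $\mathbb Z$ with counting measure or in $\mathbb R$ with length, and let $V=[-K,K]$. Suppose that, conditional on the past, $\Pr[d_i\in X]\ge c|X|/|V|$ for every measurable $X\subseteq[-2K,2K]$. Let $B_0\subseteq V$ have positive measure, and let $B_i=B_{i-1}\cup(B_{i-1}+d_i)$. Then*

$$\mathbb E|V\setminus B_N|\le(1-c/2)^N\,|V|^2/|B_0| .$$

*Proof.* Discard the points outside $V$ after each step, which only shrinks the sets. Let $v$ be the fraction of $V$ covered before a step, and let $\Delta$ be its increase. Then $\Delta\le v$. An uncovered point $z$ becomes covered if $d_i\in z-B_{i-1}$, so $\mathbb E\Delta\ge cv(1-v)$. The potential $\Psi=1/v-1$ falls by

$$\frac{\Delta}{v(v+\Delta)}\ge\frac{\Delta}{2v^2},$$

whose expectation is at least $c\Psi/2$. The claim follows because $1-v\le\Psi$, and initially $\Psi\le|V|/|B_0|$. ∎

### 4.3 Multiplying the Frequency

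**Proposition 14.** *Suppose the program has a comb $A$ and a seed $W\subseteq[-1,1]$ of frequency $f$, where $\tau^{-2}\le f\le2^{O(n)}$. Except with exponentially small probability, it can create a comb and a seed of frequency $f'\in[3f,5f]$. Up to drift, the new seed is contained in $W$.*

*Proof.* An attempt starts from $W'=W\cap(A+U)$, with $U$ uniform on $[0,1]$. It applies the following doubling steps to $W'$, in order:

- $2n^2$ steps with $I=[-\tau,\tau]$;
- $1+10(L+2)/\tau$ steps with $I=[\tau/8,\tau/4]$;
- $10(L+2)/\tau$ steps with $I=[-\tau/4,-\tau/8]$.

All the sets involved stay within distance $O(n)$ of the origin, so Claim 12 applies. Call the result $B$. The attempt is accepted if the reported length of $B\cap[0,1]$ is within $\delta/2$ of $\frac12$, and it then outputs $B$ and $W'$.

**Every tooth is present.** Group the first $2n^2$ indices into consecutive pairs $(k,k')$. Conditional on earlier pairs, $(k+k')/2$ equals any given integer $j$ with $|j|\le\tau f'/2$ with probability $\Omega(1/(\tau f'))$. This is because every odd $k$ within $\tau f'/4$ of $j$ can be completed by $k'=2j-k$.

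Apply Claim 13 with $K=\lfloor\tau f'/4\rfloor$ and $B_0=\{0\}$. Except with probability $(2K+1)^2e^{-\Omega(n^2)}=e^{-\Omega(n^2)}$, the subset sums of these indices include every even integer in $[-2K,2K]$.

All later indices have magnitude between $\tau f'/10$ and $\tau f'/3$. After the first of them, say $k$, the subset sums include every integer in $[k-2K,2K]$. This range contains $0$ and is longer than $\tau f'/3$. Each further step therefore extends it, without gaps, by at least $\tau f'/10$. At the end, every integer of magnitude at most $(L+2)f'$ is a subset sum.

**The errors stay small.** There are $O(n^4)$ steps, and each contributes an error of at most $60\tau^2=60n^{-6}$ periods. The total is below $\delta/10$. So, up to a common drift, $B$ is a union of translates of $W'$ by amounts within $\delta/(10f')$ of multiples of $1/f'$, and every multiple in $[-L-2,L+2]$ occurs.

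**Accepted attempts are correct.** The seed $W$ meets at most two teeth of $A+U$. If it meets two, it contains the gap between them, so $|W'|\le3\delta/f\le15\delta/f'$. Then $|B\cap[0,1]|\le16\delta$ and the attempt is rejected.

Otherwise $W'$ is an interval, possibly empty, of some length $\ell/f'$. In this case

$$\min(\ell,\tfrac34)-o(1)\ \le\ |B\cap[0,1]|\ \le\ \ell+\delta/5+o(1).\tag{1}$$

Acceptance implies $|\ell-\frac12|\le3\delta/4$, so $W'$ is a seed of frequency $f'$. The translates of $W'$ that belong to one multiple of $1/f'$ overlap, so their union is an interval. Its endpoints are within $(3\delta/4+\delta/10)/f'$ of their ideal locations. Hence $B$ is a comb of frequency $f'$.

**Attempts are accepted with constant probability.** By (1), it suffices that $W'$ is an interval with $|\ell-\frac12|\le\delta/5$. This happens whenever some tooth of $A+U$ ends at distance $(\frac12\pm\frac\delta5)/f'$ to the right of the left end of $W$. For each tooth, the suitable values of $U$ form an interval of length $2\delta/(5f')$. These intervals are disjoint. Whatever the fixed errors $\alpha,\beta$ are, at least $f-3$ of them lie in $[0,1]$. Since $f'\le5f$, their total length is $\Omega(1)$. ∎

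The program can create a comb of frequency $\tau^{-2}$ directly, as a union of polynomially many intervals, along with the seed $[0,\tau^2/2]$. The drift is smaller than the allowed error $\delta\tau^2$. We then apply Proposition 14 a total of $3n$ times and keep every third comb.

**Corollary 15.** *With probability $1-o(1)$, a set program can create combs $A_1,\dots,A_n$ whose frequencies satisfy $f_1\ge\tau^{-2}$, $f_{i+1}\ge27f_i$ and $f_n\le2^{O(n)}$.*

## 5 Doubly Sophisticated Planning Is Hard Under Noise

### 5.1 Encoding a Formula

A real number will encode a truth assignment through its positions in the $n$ combs, much as an integer does through its residues in the reductions of Stockmeyer and Meyer (1973). The new difficulty is that every copy of a comb arrives with a random phase. We align the copies one clause at a time.

**Proposition 16.** *A set program decides whether $\psi$ is satisfiable, with probability $1-o(1)$.*

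*Proof.* Create the combs of Corollary 15. Suppose two sets agree, on a unit interval, with combs of frequency $f_i$ and phases $\varphi$ and $\varphi'$. Their intersection has length $\frac12-\|\varphi-\varphi'\|$ on that interval, up to an error of $8\delta+o(1)$. So from the intersection, the program can read $\|\varphi-\varphi'\|$ to within $9\delta$. All variables $U$ in the next two steps are uniform on $[0,1]$.

**Narrow teeth.** For each $i$, create

$$N_i=A_i\cap\big((A_i+U)\cup[5,L]\big).$$

Repeat until the phase distance read on $[0,1]$ is within $10\delta$ of $\frac14$. Each attempt is accepted with constant probability, and the true distance is then within $19\delta$ of $\frac14$.

On $[6,L-1]$ the set $N_i$ agrees with a comb, and we call that comb's phase $\varphi$ the phase of $N_i$. On $[-4,4]$ its teeth are about half as wide. Precisely, there is a number $\zeta_i$ such that for $x$ in this range,

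$$\|f_ix-\varphi-\zeta_i\|\le0.11\ \Rightarrow\ x\in N_i\ \Rightarrow\ \|f_ix-\varphi-\zeta_i\|\le0.14 .\tag{2}$$

Every translate of $N_i$ satisfies (2) on the translated range, with its own phase and the same $\zeta_i$.

**Aligning the clauses.** Number the occurrences of literals $o=1,2,\dots$, and let $i(o)$ be the variable of occurrence $o$. Define windows $J_o=[10o-3,10o+3]$ for $o\ge0$. The window $J_0$ will hold the formula, and the others will hold reference combs. Start with

$$\Phi=J_0\ \cup\ \bigcup_i\Big(A_i\cap\bigcup_{o:\,i(o)=i}J_o\Big).$$

Each $A_i$ is used once here, so all windows of variable $i$ show the same phase $\varphi_i$. Whenever $\Phi$ drifts, we update these phases with it.

To add a clause $\gamma$, create

$$K_\gamma=\bigcup_{o\in\gamma}\Big((N_{i(o)}+U_o)\cap(J_0\cup J_o)\Big)\ \cup\bigcup_{o\ge1,\ o\notin\gamma}J_o ,$$

and form $\Phi\cap K_\gamma$. The *target* phase for the copy of $N_{i(o)}$ is $\varphi_{i(o)}$ if the literal is positive, and $\varphi_{i(o)}+\frac12$ if it is negated. On $[10o,10o+1]$ the program reads the distance of the copy from its target, to within $9\delta$, using $\|z-\frac12\|=\frac12-\|z\|$. It accepts if all three readings are at most $10\delta$, and then replaces $\Phi$ by $\Phi\cap K_\gamma$. The reference combs of the other clauses are unaffected, apart from the ends of their windows.

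The instructions in an attempt do not depend on the three values $U_o$, so their errors $\alpha,\beta$ are fixed beforehand. The three phases are therefore independent, and each is within $\delta$ of its target with probability at least $\delta$. So an attempt is accepted with probability at least $\delta^3$. In an accepted attempt, each phase is within $19\delta$ of its target.

**Correctness.** After all clauses are added, let $B=\Phi\cap[-1,1]$ and $p_i(x)=f_ix-\varphi_i-\zeta_i$. By (2), the copy used for a positive occurrence of variable $i$ contains $x$ if $\|p_i(x)\|\le\frac1{20}$, and only if $\|p_i(x)\|\le\frac15$. The same holds for a negated occurrence, with $p_i(x)-\frac12$ in place of $p_i(x)$.

If $x\in B$, set variable $i$ to true exactly when $\|p_i(x)\|<\frac14$. In every clause, some literal's copy contains $x$, and that literal is true. So $B$ is empty if $\psi$ is unsatisfiable.

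Conversely, fix a satisfying assignment. Require $\|p_i(x)\|\le\frac1{20}$ for true variables and $\|p_i(x)-\frac12\|\le\frac1{20}$ for false ones. The $i$th requirement holds on intervals of length $1/(10f_i)$, spaced $1/f_i$ apart. Since $f_{i+1}\ge27f_i$, each such interval contains one for the next requirement. So $B$ contains an interval of length $1/(10f_n)=2^{-O(n)}$.

**Detecting the interval.** Replace $B$ by $B\cup(B+U)$ a total of $n^2$ times, with $U$ uniform on $[-5,5]$. An empty set stays empty. If $\psi$ is satisfiable, Claim 13 with $K=2$ and $c=\frac25$ shows that the final length exceeds $2$ with probability $1-o(1)$. The program accepts if the reported length exceeds $1$. ∎

### 5.2 Proofs of the Main Results

Combine Propositions 16, 9 and 8. For any constant $R\ge b(h+1)$, we obtain a task graph with a node that, with probability $1-o(1)$, carries the right answer throughout $[0,\Lambda]$. Take $100n$ independent copies with a common target. Join their outputs by a majority circuit of depth $O(\log n)$, made of the gates in Claim 5. Paths through this circuit cost $O(\log n)$. By Hoeffding's inequality, with probability at least $1-2^{-n}$ its output node $v$ satisfies, for all $x\in[0,n]$,

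$$\psi\text{ satisfiable}\Rightarrow C(v,x)\in[h,h+\tfrac18],\qquad \psi\text{ unsatisfiable}\Rightarrow C(v,x)\ge h+1.\tag{3}$$

*Proof of Theorem 1.* Take $R=b(h+1)=h+2b+\frac12$, and give $s$ a single edge to $v$, of nominal cost $2$. Suppose (3) holds. If $\psi$ is satisfiable, the perceived cost at $s$ is at most $2b+0.01+h+\frac18<R$. Otherwise it is at least $2b+h+1>R$. All nominal costs lie in $\{0,\,1/\lceil b\rceil,\,1,\,2,\,h-1,\,h\}$.

Given a predictor with inverse-polynomial advantage, we run it on this graph and sample digits of the noise as it asks for them. This decides satisfiability with inverse-polynomial advantage, and independent repetition gives $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

*Proof of Theorem 2.* Let $M$ be a large constant, and put $c=(M+h+\frac12)/b$ and $R=b(M+h+2)$. Add edges $s\to t$, $s\to u$ and $u\to v$, with nominal costs $c$, $0$ and $M$. Then $bC_o\le b(c+\sigma)<R$. The direct edge has perceived cost between $M+h+0.5$ and $M+h+0.51$.

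Suppose (3) holds. If $\psi$ is satisfiable, the agent would not abandon at $u$, and the edge to $u$ has perceived cost at most $M+h+0.15$. So the agent takes it and pays at least $M+h$. If $\psi$ is unsatisfiable, that edge has perceived cost at least $M+h+1$. So the agent goes directly to $t$ and pays at most $c_0=c+\sigma$. For large $M$ we have $M+h>\rho c_0$. ∎

*Proof of Corollary 3.* Let the graph have $m$ nodes, and round each perturbation down to a multiple of $2^{-m^2}$. Claim 5 and the description of the set carried by $y_1$ hold for all perturbations in $[0,\sigma]$. So the agent's decision at $s$ is determined by the signs of the quantities $x-\theta_i$, where $x$ is the cost of a path from $s$ to the node $y_1$ of some source.

There are at most $m2^m$ such quantities. Each has density at most $1/\sigma$, because $\theta_i$ does not depend on the first edge of the path. Rounding changes each by $O(m2^{-m^2})$. Hence it changes the decision with exponentially small probability, and both theorems give randomized reductions to instances written in binary.

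The second statement follows from Theorem 2. For the first, placing an inverter in front of $v$ gives a reduction from unsatisfiability. If the traversal problem were in NP, we would have $\mathrm{coNP}\subseteq\mathrm{BP}\cdot\mathrm{NP}=\mathrm{AM}$, which collapses the polynomial hierarchy (Boppana, Håstad and Zachos 1987). ∎

*Proof of Theorem 4.* Let $S_v$ be the set of accumulated lengths at which the player who has just moved to $v$ wins. At the sink this set is $[T,\infty)$, and at every other node it obeys the gate equation. So a threshold game is a delay circuit whose delays are its edge lengths.

Take the circuit given by Propositions 16 and 9. Shift and scale it as in the proof of Proposition 8, and replace each wire by a path with an odd number of edges, using Claim 7 with $\mu=\frac12$. The sink serves as the source, with its threshold set exactly. Take a majority of independent copies as before. With probability at least $1-2^{-n}$, the second player wins if and only if $\psi$ is satisfiable. We conclude as in Theorem 1. ∎

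## 6 Conclusion

We have seen that the difficulty of being sophisticated about two biases does not come from carefully chosen costs. Present bias lets each self react against the next, and sunk-cost bias makes these reactions depend on the exact history. Together they can turn generic costs into a hard computation. A pseudo-polynomial algorithm is therefore not evidence that such an agent is easy to predict on typical costs.

Several questions remain open. Our costs are random but our graphs are designed, and they are very large. Which structural restrictions on the graph give polynomial smoothed complexity? Is the smoothed problem hard for classes well above NP, such as #P or PSPACE? Finally, our agent, like KOR's, remembers its sunk cost exactly. An agent that rounded each cost to a coarse grid could plan efficiently. It would be interesting to know which psychologically natural forms of imperfect memory make sophistication tractable, and what they cost the agent.

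## References

S. Albers and D. Kraft (2016). Motivating time-inconsistent agents: A computational approach. arXiv:1601.00479.

A. Asadi, K. Chatterjee and R. Luo (2026). Algorithms with smoothed polynomial-time complexity for deterministic discounted-sum and mean-payoff games. arXiv:2610.14150.

R. Beier and B. Vöcking (2006). Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* 35.

T. Belova, Y. Dementiev, A. Ignatiev and D. Sagunov (2026). Structural approach to guiding a present-biased agent. arXiv:2601.07763.

M. Bläser and B. Manthey (2012). Smoothed complexity theory. *MFCS*. arXiv:1202.1936.

S. Boodaghians, J. Brakensiek, S. Hopkins and A. Rubinstein (2020). Smoothed complexity of 2-player Nash equilibria. *FOCS*.

R. Boppana, J. Håstad and S. Zachos (1987). Does co-NP have short interactive proofs? *Inform. Process. Lett.* 25.

X. Chen, X. Deng and S.-H. Teng (2009). Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56.

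A. da Cunha, F. d'Amore, F. Giroire, H. Lesfari, E. Natale and L. Viennot (2023). Revisiting the random subset sum problem. *ESA*.

P. Erdős and A. Rényi (1965). Probabilistic methods in group theory. *J. Analyse Math.* 14.

J. Kleinberg and S. Oren (2014). Time-inconsistent planning: A computational problem in behavioral economics. *EC*.

J. Kleinberg, S. Oren and M. Raghavan (2016). Planning problems for sophisticated agents with present bias. *EC*.

J. Kleinberg, S. Oren and M. Raghavan (2017). Planning with multiple biases. *EC*. arXiv:1706.01062.

B. Loff and M. Skomra (2024). Smoothed analysis of deterministic discounted and mean-payoff games. *ICALP*.

B. Loff and M. Skomra (2026). Smoothed analysis of policy iteration and value iteration for deterministic discounted and mean-payoff games played on any graph. arXiv:2610.22149.

L. Lovász and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30.

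G. Lueker (1998). Exponentially small bounds on the expected optimum of the partition and subset sum problems. *Random Structures Algorithms* 12.

T. O'Donoghue and M. Rabin (1999). Doing it now or later. *Amer. Econ. Rev.* 89.

H. Röglin and S.-H. Teng (2009). Smoothed analysis of multiobjective optimization. *FOCS*.

M. Saks and S. Zhou (1999). $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. *J. Comput. System Sci.* 58.

D. Spielman and S.-H. Teng (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* 51.

L. Stockmeyer and A. Meyer (1973). Word problems requiring exponential time. *STOC*.

P. Tang, Y. Teng, Z. Wang, S. Xiao and Y. Xu (2017). Computational issues in time-inconsistent planning. *AAAI*.

L. Valiant (1984). Short monotone formulae for the majority function. *J. Algorithms* 5.

## A Supplementary Material for Section 2

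*Proof of Claim 7.* Divide $[\Lambda p,\Lambda q]$ into equal cells of length between $\Lambda^{3/4}$ and $2\Lambda^{3/4}$, and condition on the cell containing $V$. Let $\ell_0$ be the least value of $\ell$ on this cell. Then $\ell_0=\Omega(\Lambda)$, $\ell_0=O(q\Lambda)$ and $\ell-\ell_0=O(\Lambda^{3/4})$.

Write the total cost as $V+G+G'$. Here $G$ is the centered cost of the first $\ell_0$ edges, and $G'$ is $\ell\mu-V$ plus the centered cost of the remaining edges. The variable $G$ is independent of $(V,G')$, and $\mathbb E|G'|=O(\Lambda^{3/8})$.

A sum of independent uniform variables has a log-concave density. Such a density is unimodal, and it is bounded by the reciprocal of its standard deviation (Lovász and Vempala 2007). Translating a unimodal density with maximum $m$ by $u$ moves it by at most $m|u|$ in total variation. So the distance between $V+G+G'$ and $V+G$ is

$$O\big(\Lambda^{-1/2}\,\mathbb E|G'|\big)=O(\Lambda^{-1/8}).$$

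Since $V$ is uniform on its cell, the distance between $V+G$ and $V$ is at most $\mathbb E|G|/\Lambda^{3/4}=O(\sqrt q\,\Lambda^{-1/4})$. Adding these bounds and averaging over the cells proves the claim. ∎
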